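\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\Zl{{\mathbb Z}_{(\ell)}}
\def\Y{{\mathbf Y}}
\def\B{{\mathcal B}}
\def\LS{{\mathcal L}}
\def\coker{\mathrm{coker}}
\def\diag{\mathrm{diag}}
\def\rank{\mathrm{rank}}

\begin{document}

\title{Differential posets without Smith normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Reiner conjectured that in any $r$-differential poset the operator $DU+tI$ has a Smith normal form over $\ZZ[t]$, and that the up map $U$ has free cokernel. We disprove both conjectures for every $r\geq 2$, by one construction that can be checked by hand. We also show that every finite abelian group embeds in the cokernel of some up map.

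In the other direction, whenever the up maps do have free cokernels, $DU+tI$ has a Smith form over $\Zl[t]$ for every prime $\ell$, and all of the predicted integer Smith forms are correct. No hypothesis on the rank sizes is needed for this.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}
\label{sec:intro}

This paper concerns a conjecture of Miller and Reiner, which Theorem~\ref{thm:main} disproves. We begin with the definitions needed to state both.

Let $P$ be a graded poset with a least element and finite ranks $P_0,P_1,\ldots$. Put $p_n:=|P_n|$ and $\Delta p_n:=p_n-p_{n-1}$, with $p_{-1}:=0$. Following Stanley \cite{S1}, call $P$ {\it $r$-differential}, for a positive integer $r$, when
\begin{enumerate}
\item[(D1)] each element has exactly $r$ more upper covers than lower covers, and
\item[(D2)] any two distinct elements have equally many common upper covers and common lower covers.
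\end{enumerate}
Young's lattice $\Y$ is $1$-differential. The parameter $r$ adds under Cartesian products, so $\Y^r$ is $r$-differential. The linear maps
$$
U_n:\ZZ P_n\rightarrow \ZZ P_{n+1},
\qquad
D_n=U_{n-1}^t:\ZZ P_n\rightarrow \ZZ P_{n-1}
$$
send an element to the sum of its upper covers and of its lower covers, respectively. Writing $DU_n:=D_{n+1}U_n$ and $UD_n:=U_{n-1}D_n$, the axioms become
\begin{equation}
\label{eq:relation}
DU_n=UD_n+rI.
\end{equation}

A square matrix $A$ {\it has a Smith form} over a ring $R$ if there are invertible matrices $G,H$ over $R$ for which $GAH$ is diagonal, with each diagonal entry dividing the next.

\begin{conjecture}[Miller and Reiner {\cite[Conjecture 1.1]{MR}}]
\label{conj:smith}
For every differential poset and every $n\geq 0$, the matrix $DU_n+tI$ has a Smith form over $\ZZ[t]$.
\end{conjecture}

Its authors proved it for the Fibonacci posets $Z(r)$ \cite[Theorem 5.1]{MR}, and Cai and Stanley \cite{CS} proved it for $\Y$. The most general result that we know is due to Shah \cite{Shah}. It applies to posets whose down maps are surjective over $\ZZ$ and which meet further conditions, chiefly on the growth of the rank sizes. These include $\Y^r$, for which \cite{Shah} also reports an unpublished proof by Nie.

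For a prime $\ell$, let $\Zl$ be the ring of rational numbers with denominator prime to $\ell$.

\begin{theorem}
\label{thm:main}
Let $r\geq 2$ and $N:=7r+2$. There is an $r$-differential poset in which
\begin{enumerate}
\item[(i)] $\Delta p_0\leq \Delta p_1\leq \Delta p_2\leq\cdots$,
\item[(ii)] $\coker(U_{N-1})$ contains an element of order $r$, and
\item[(iii)] for every $n\geq N$ and every prime $\ell$ dividing $r$, the matrix $DU_n+tI$ has no Smith form over $\Zl[t]$, and hence none over $\ZZ[t]$.
\end{enumerate}
In particular, Conjecture~\ref{conj:smith} is false for every $r\geq 2$.
\end{theorem}

The case $r=1$ is not settled here. The failure in (iii) is caused by the torsion in (ii), and our second theorem says that, one prime at a time, torsion is the only possible cause.

\begin{theorem}
\label{thm:local}
For any $r\geq 1$, any $r$-differential poset and any prime $\ell$, the following are equivalent.
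\begin{enumerate}
\item[(a)] None of the groups $\coker(U_n)$ has an element of order $\ell$.
\item[(b)] Every $DU_n+tI$ has a Smith form over $\Zl[t]$, and $\Delta p_m\leq\Delta p_n$ whenever $0\leq m<n$ and $\ell$ divides $r(n-m)$.
\end{enumerate}
\end{theorem}

Here is the plan of the paper.

Section~\ref{sec:companions} recalls two companions of Conjecture~\ref{conj:smith}, shows how torsion obstructs Smith forms, and proves Theorem~\ref{thm:local}.

Section~\ref{sec:trades} describes a way to add one rank to a poset, and gives conditions under which this creates torsion.

Section~\ref{sec:main} builds a particular $1$-differential poset $Q$, and proves Theorem~\ref{thm:main} by altering $Q^r$.

Section~\ref{sec:Young} alters $\Y^r$ instead, to obtain arbitrarily large torsion, and torsion in the lowest possible rank.

Section~\ref{sec:remarks} contains remarks and open questions.

The appendix, Section~\ref{sec:appendix}, proves the fact about modules on which Theorem~\ref{thm:local} rests.

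\section{The companion conjectures}
\label{sec:companions}

Throughout this section $P$ is an $r$-differential poset. Alongside Conjecture~\ref{conj:smith}, Miller and Reiner proposed the following two statements.

\begin{conjecture}[{\cite[Conjecture 2.3]{MR}}]
\label{conj:numerical}
One has $\Delta p_m\leq \Delta p_n$ whenever $0\leq m<n$ and $r(n-m)>1$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 2.4]{MR}}]
\label{conj:free}
Every $\coker(U_n)$ is a free abelian group.
\end{conjecture}

\noindent
The posets in Theorem~\ref{thm:main} satisfy the first and violate the second.

\subsection{On the predicted Smith entries}

Stanley \cite[\S 4]{S1} showed that
\begin{equation}
\label{eq:spectrum}
\det(DU_n+tI)=\prod_{m=0}^n\bigl(t+r(n-m+1)\bigr)^{\Delta p_m}.
\end{equation}
In particular $U_n$ is injective over $\ZZ$ and $\Delta p_n\geq 0$. Hence $\coker(U_n)$ has an element of prime order $\ell$ exactly when $U_n$ fails to be injective modulo $\ell$.

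Suppose that $DU_n+tI$ has a Smith form over $R[t]$, where $R$ is $\ZZ$ or $\Zl$. The product of its entries is a unit times the monic polynomial \eqref{eq:spectrum}, so the entries may be taken monic. They are then also the Smith entries over $\QQ[t]$. As $DU_n$ is symmetric, and so diagonalizable, they are, from last to first,
\begin{equation}
\label{eq:entries}
\sigma_{n,j}(t):=\prod_{\substack{0\leq m\leq n\\ \Delta p_m\geq j}}\bigl(t+r(n-m+1)\bigr)
\qquad\text{for } j=1,2,\ldots,p_n;
\end{equation}
see \cite[Proposition 8.4]{MR}.

\subsection{On posets with torsion}

The case $n=N$ of the next proposition is essentially the argument of \cite[Proposition 2.5]{MR}. Passing to powers of $DU_n$ carries the obstruction to all higher ranks.

\begin{proposition}
\label{prop:obstruction}
Let $\ell$ be a prime dividing $r$, and let $n\geq N\geq 1$. Assume that $\coker(U_{N-1})$ has an element of order $\ell$, and that $\Delta p_0\leq\cdots\leq\Delta p_n$. Then $DU_n+tI$ has no Smith form over $\Zl[t]$.
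\end{proposition}

\begin{proof}
Let $A$ be the reduction of $DU_n$ modulo $\ell$, and put $k:=n-N+1$. By \eqref{eq:relation}, the maps $U$ and $D$ commute modulo $\ell$, so $A^k=U^kD^k$. This composite descends to rank $N-1$ and then applies $U_{N-1}$, which is not injective modulo $\ell$. Therefore
\begin{equation}
\label{eq:small-rank}
\rank_{\FF_\ell}(A^k)<p_{N-1}.
\end{equation}

Suppose that the Smith form exists. Modulo $\ell$, its entries \eqref{eq:entries} become $t^{d_j}$, where $d_j$ is the size of the set $\{m: 0\leq m\leq n,\ \Delta p_m\geq j\}$. The cokernel of $A+tI$ over $\FF_\ell[t]$ is the space $\FF_\ell^{p_n}$ with $t$ acting as $-A$, so this module is isomorphic to $\bigoplus_j\FF_\ell[t]/(t^{d_j})$. Since the $\Delta p_m$ weakly increase, the set counted by $d_j$ is a final segment of $\{0,\ldots,n\}$. Thus
$$
\dim\ker(A^k)=\sum_j\min(k,d_j)
=\sum_j \#\{m: N\leq m\leq n,\ \Delta p_m\geq j\}
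=\sum_{m=N}^n\Delta p_m.
$$
The last sum is $p_n-p_{N-1}$, contradicting \eqref{eq:small-rank}.
\end{proof}

\subsection{On posets without torsion}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume (b), and let $n\geq 1$. Setting $t=-r$ in \eqref{eq:entries} shows that the nullity of $UD_n$ modulo $\ell$ is the number of $j$ for which $\ell$ divides $\sigma_{n,j}(-r)$. This number is
$$
\max\{\Delta p_m: 0\leq m\leq n,\ \ell\text{ divides }r(n-m)\}=\Delta p_n.
$$
So $U_{n-1}D_n$ has rank $p_{n-1}$ modulo $\ell$, which forces $U_{n-1}$ to be injective modulo $\ell$. This is (a).

Now assume (a), and let $R:=\Zl$. Each $U_{n-1}$ is injective modulo $\ell$. Its transpose $D_n$ is then surjective modulo $\ell$, and hence over $R$ by Nakayama's lemma. For $j\geq 1$ put
$$
f_{n,j}(x):=\prod_{\substack{0\leq m\leq n\\ \Delta p_m\geq j}}\bigl(x-r(n-m+1)\bigr).
$$
Then $f_{n,j+1}$ divides $f_{n,j}$, and $f_{n,j}=1$ for large $j$. We show by induction on $n$ that, with $x$ acting as $DU_n$,
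\begin{equation}
\label{eq:decomposition}
RP_n\cong\bigoplus_{j\geq 1}R[x]/(f_{n,j}).
\end{equation}
For $n=0$ both sides are $R[x]/(x-r)$. For $n\geq 1$, apply Proposition~\ref{prop:lifting} to $U_{n-1}$ and $D_n$. It shows that, with $x$ acting as $UD_n$,
$$
RP_n\cong\bigoplus_{j\leq\Delta p_n}R[x]/(xf_{n-1,j})\ \oplus\bigoplus_{j>\Delta p_n}R[x]/(f_{n-1,j}).
$$
Passing from $UD_n$ to $DU_n$ replaces $x$ by $x-r$ in these polynomials, and this gives \eqref{eq:decomposition}.

The same application of Proposition~\ref{prop:lifting} shows that $\ell$ can divide $f_{n-1,j}(0)$ only when $j\leq\Delta p_n$. If $m<n$ and $\Delta p_m\geq 1$, then $r(n-m)$ divides $f_{n-1,j}(0)$ for $j=\Delta p_m$. The inequalities in (b) follow.

Finally, \eqref{eq:decomposition} says that $DU_n$ is similar over $R$ to the block sum of the companion matrices of the $f_{n,j}$. If $C$ is the companion matrix of a monic polynomial $f$, then elementary operations over $R[x]$ take $xI-C$ to $\diag(1,\ldots,1,f)$. Reordering the diagonal and setting $x=-t$ yields the Smith form.
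\end{proof}

\begin{corollary}
\label{cor:equivalence}
A differential poset satisfies Conjecture~\ref{conj:free} if and only if it satisfies Conjecture~\ref{conj:numerical} and every $DU_n+tI$ has a Smith form over $\Zl[t]$ for every prime $\ell$. In that case, for all $n$ and all integers $k$, the Smith entries of $DU_n+kI$ over $\ZZ$ are the numbers $\sigma_{n,j}(k)$, up to sign.
\end{corollary}

\begin{proof}
The equivalence is Theorem~\ref{thm:local} for all primes together. Setting $t=k$ shows that each integer Smith entry of $DU_n+kI$ has the same $\ell$-adic valuation as the corresponding $\sigma_{n,j}(k)$, for every $\ell$.
\end{proof}

\section{Trades in $r$-differential posets}
\label{sec:trades}

\subsection{The trade construction}

A {\it partial $r$-differential poset of rank $n$} is a finite graded poset with a least element and ranks $P_0,\ldots,P_n$, which satisfies (D1) and (D2) in all ranks below $n$. Write $C(z)$ for the set of upper covers of an element $z$.

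\begin{definition}
A {\it trade} on a partial $r$-differential poset of rank $n$ consists of a subset $Z$ of $P_{n-1}$ and a finite family $\B$ of nonempty subsets of $P_n$, called {\it blocks}, with two properties.
\begin{enumerate}
\item[(T1)] Any two distinct elements of $P_n$ lie together in exactly as many blocks as sets $C(z)$ with $z$ in $Z$.
\item[(T2)] For every $x$ in $P_n$, the {\it excess}
$$
e(x):=\#\{B\in\B: x\in B\}-\#\{z\in Z: x\in C(z)\}
$$
is at most $r$.
\end{enumerate}
To {\it extend by the trade} is to add a rank $P_{n+1}$ consisting of
\begin{enumerate}
\item[$\bullet$] an element $z^*$ covering exactly $C(z)$, for each $z$ in $P_{n-1}\setminus Z$,
\item[$\bullet$] an element covering exactly $B$, and also denoted $B$, for each $B$ in $\B$, and
\item[$\bullet$] $r-e(x)$ elements covering only $x$, for each $x$ in $P_n$.
\end{enumerate}
\end{definition}

\begin{proposition}
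\label{prop:trade}
Extending by a trade gives a partial $r$-differential poset of rank $n+1$, with
\begin{equation}
\label{eq:trade-size}
p_{n+1}=p_{n-1}+rp_n+|\B|-|Z|-\sum_{x\in P_n}e(x).
\end{equation}
\end{proposition}

\begin{proof}
In rank $n$, axiom (D2) follows from (T1). If $x$ in $P_n$ has $d$ lower covers, then it has $d+e(x)$ upper covers of the first two kinds and $r-e(x)$ of the third, which is (D1). Counting the three kinds of elements gives \eqref{eq:trade-size}.
\end{proof}

The empty trade is {\it Wagner's construction} \cite[\S 6]{S1}, and iterating it completes any partial $r$-differential poset to an $r$-differential poset. Nonempty trades are not new either. Lewis \cite{Lewis} studies a move, due to Wagner, that replaces a triple by its three pairs. Stanley and Zanello \cite{SZ} encode consecutive ranks as hypergraphs and make replacements of this kind in $Z(4)$. Dai, Deng, Shi, Wu and Yang \cite{DDSWY} use one to shrink a rank of $\Y^r$ for $r\geq 3$, and they point out the connection with trades in design theory. Here trades are used to control $\coker(U_n)$.

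For $v$ in $\ZZ P_n$, let $v(x)$ be the coefficient of $x$, and let $v(B):=\sum_{x\in B}v(x)$.

\begin{proposition}
\label{prop:torsion}
Extend by a trade $(Z,\B)$, and let $m\geq 2$. Let $v_1,\ldots,v_k$ be nonzero vectors in $\ZZ P_n$ with disjoint supports and all coefficients in $\{0,\pm1\}$. Assume that each $v=v_j$ satisfies
\begin{enumerate}
\item[(i)] $v(C(z))=0$ for all $z$ in $P_{n-1}\setminus Z$, as is the case when $D_nv=0$,
\item[(ii)] $v(B)\equiv 0 \pmod m$ for all $B$ in $\B$, and
\item[(iii)] $e(x)=r$ for all $x$ in the support of $v$.
\end{enumerate}
Then $\coker(U_n)$ has a subgroup isomorphic to $(\ZZ/m\ZZ)^k$.
\end{proposition}

\begin{proof}
The coefficients of $U_nv$ on the three kinds of new elements are $v(C(z))$, $v(B)$ and $v(x)$. By (iii), the third kind occurs only where $v(x)=0$. So (i) and (ii) give $U_nv_j=mu_j$ for some $u_j$ in $\ZZ P_{n+1}$, and $m$ kills the class of each $u_j$.

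Suppose that $\sum_jc_ju_j=U_nw$ with integers $c_j$ and $w$ in $\ZZ P_n$. Multiplying by $m$ and using the injectivity of $U_n$ gives $\sum_jc_jv_j=mw$. Reading off a coefficient in the support of $v_j$ shows that $m$ divides $c_j$.
\end{proof}

\subsection{The Latin square construction}

Most of our blocks come from a classical transversal design, the one given by the addition table of $\ZZ/m\ZZ$. Take three disjoint sets $A^+,A^-,A^0$ with $|A^+|=|A^-|=m$ and $1\leq|A^0|\leq m$. Label them as
$$
A^+=\{x^+_i\}_{i\in\ZZ/m\ZZ},\qquad
A^-=\{x^-_j\}_{j\in\ZZ/m\ZZ},\qquad
A^0=\{x^0_k\}_{k\in K}
$$
for some $K\subseteq\ZZ/m\ZZ$. Let $\LS(A^+,A^-,A^0)$ consist of the three sets $A^+,A^-,A^0$ together with the $m^2$ sets
$$
\{x^+_i,\ x^-_j,\ x^0_{i+j}\}\qquad\text{for } i,j\in\ZZ/m\ZZ,
$$
where the last element is omitted if $i+j\notin K$.

\begin{proposition}
\label{prop:latin}
Among the $m^2+3$ blocks of $\LS(A^+,A^-,A^0)$, every two points lie in exactly one block, and every point lies in exactly $m+1$ blocks. If $v$ takes the values $+1,-1,0$ on $A^+,A^-,A^0$ respectively, then $v(B)\equiv 0\pmod m$ for every block $B$.
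\end{proposition}

\begin{proof}
The incidence statements hold because any two of $i$, $j$ and $i+j$ determine the third. One has $v(A^\pm)=\pm m$, and $v(B)=0$ for all other blocks.
\end{proof}

\section{A hexagon and its Cartesian powers}
\label{sec:main}

In view of Propositions~\ref{prop:torsion} and \ref{prop:latin} with $m=r$, we look for a vector in $\ker D$ whose support is contained in a union of disjoint sets $C(z)$, each carrying $r$ coefficients $+1$ and $r$ coefficients $-1$. Each of $r$ Cartesian factors will supply one coefficient of each sign.

\subsection{The poset $Q$}

In this section the subscripts on $a,b,c$ lie in $\ZZ/6\ZZ$, so their parity is well defined.

\begin{proposition}
\label{prop:Q}
There is a $1$-differential poset $Q$ with $|Q_7|=17$, having distinct elements $a_1,\ldots,a_6$ in rank $6$, distinct elements $o,b_1,\ldots,b_6$ in rank $7$, and distinct elements $c_1,\ldots,c_6$ in rank $8$, such that
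\begin{equation}
\label{eq:hexagon}
Db_i=a_i+a_{i+1},
\qquad
Dc_i=
\begin{cases}
b_{i-1}+b_i+o&\text{ if } i=1,4,\\
b_{i-1}+b_i&\text{ if } i=2,3,5,6.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Start with ranks $0$ through $5$ of $\Y$, and add three ranks as follows.

\vskip.1in
\noindent
{\sf Rank 6.}
Use the empty trade. This adds an element $\mu^*$ for each of the $5$ partitions $\mu$ of $4$, and an element $\lambda^\circ$ covering only $\lambda$ for each of the $7$ partitions $\lambda$ of $5$. Put
$$
(a_1,\ldots,a_6):=\bigl((22)^*,\ (32)^\circ,\ (31)^*,\ (311)^\circ,\ (211)^*,\ (221)^\circ\bigr).
$$
In $\Y$, the partition $32$ covers $22$ and $31$, the partition $311$ covers $31$ and $211$, and the partition $221$ covers $211$ and $22$. Hence
$$
C(32)=\{a_1,a_2,a_3\},\quad
C(311)=\{a_3,a_4,a_5\},\quad
C(221)=\{a_5,a_6,a_1\}.
$$

\vskip.1in
\noindent
{\sf Rank 7.}
Use $Z=\{32,311,221\}$ and the seven blocks
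$$
o:=\{a_1,a_3,a_5\},\qquad b_i:=\{a_i,a_{i+1}\}\quad\text{for } i=1,\ldots,6.
$$
The blocks contain the same nine pairs as the three sets above, once each. The excess of $a_i$ is $3-2$ for odd $i$ and $2-1$ for even $i$. So this is a trade.

The only lower covers of the $a_i$ outside $Z$ are $41$, below $a_3$, and $2111$, below $a_5$. Writing $g:=(41)^*$ and $h:=(2111)^*$, one therefore has
$$
\begin{aligned}
C(a_1)&=\{o,b_6,b_1\},& C(a_3)&=\{o,g,b_2,b_3\},& C(a_5)&=\{o,h,b_4,b_5\},\\
C(a_2)&=\{b_1,b_2\},& C(a_4)&=\{b_3,b_4\},& C(a_6)&=\{b_5,b_6\}.
\end{aligned}
$$

\vskip.1in
\noindent
{\sf Rank 8.}
Use $Z=\{a_3,a_4,a_5\}$ and the seven blocks
$$
\begin{gathered}
c_3:=\{b_2,b_3\},\qquad c_4:=\{o,b_3,b_4\},\qquad c_5:=\{b_4,b_5\},\\
\{o,g,b_2\},\qquad \{g,b_3\},\qquad \{h,b_4\},\qquad \{o,h,b_5\}.
\end{gathered}
$$
Both these blocks and the sets $C(a_3),C(a_4),C(a_5)$ contain exactly the thirteen pairs
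$$
og,\ ob_2,\ ob_3,\ gb_2,\ gb_3,\ b_2b_3,\quad b_3b_4,\quad
oh,\ ob_4,\ ob_5,\ hb_4,\ hb_5,\ b_4b_5,
$$
once each. The following table shows that all seven points have excess $1$.
\begin{center}
\begin{tabular}{l|ccccccc}
 & $o$ & $g$ & $h$ & $b_2$ & $b_3$ & $b_4$ & $b_5$\\
\hline
blocks containing it & 3&2&2&2&3&3&2\\
sets $C(z)$, $z\in Z$, containing it & 2&1&1&1&2&2&1
\end{tabular}
\end{center}
So this too is a trade. Put $c_i:=a_i^*$ for $i=1,2,6$.

\vskip.1in
Now \eqref{eq:hexagon} can be read from the definitions. By \eqref{eq:trade-size}, the rank sizes so far are $1,1,2,3,5,7,12,17,26$. Complete the poset by Wagner's construction.
\end{proof}

We record three consequences of \eqref{eq:hexagon}.
\begin{enumerate}
\item[(Q1)] The vectors $\beta:=\sum_i(-1)^ib_i$ and $\gamma:=\sum_i(-1)^ic_i$ satisfy $D\beta=0$ and $D\gamma=0$. The two occurrences of $o$ cancel because $1$ and $4$ have opposite parity.
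\item[(Q2)] By (D1), each $b_i$ has exactly three upper covers. Two are $c_i$ and $c_{i+1}$, and the third is not one of the $c_j$.
\item[(Q3)] By (D2), distinct elements $b_i,b_j$ have a common upper cover only if $j=i\pm1$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

Keep ranks $0$ through $N-1=7r+1$ of the $r$-differential poset $Q^r$. Identify $\ZZ Q^r$ with $(\ZZ Q)^{\otimes r}$, so that its down map is the sum of the down maps of the $r$ tensor factors. In rank $N-1$ define
$$
v:=\sum_{k=1}^r\beta^{\otimes(k-1)}\otimes\gamma\otimes\beta^{\otimes(r-k)}.
$$
By (Q1), $Dv=0$. The support of $v$ consists of the $r$-tuples with one coordinate among the $c_j$ and all others among the $b_i$. The coefficient of such a tuple is $+1$ or $-1$ according as the sum of its subscripts is even or odd.

In rank $N-2=7r$ define
$$
Z:=\{(b_{i_1},\ldots,b_{i_r}):\ i_1+\cdots+i_r\text{ is even}\},
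$$
so that $|Z|=6^r/2$. The sets $C(z)$ for $z$ in $Z$ have three properties.

\vskip.05in
{\it They are pairwise disjoint.} A common upper cover of distinct $z,z'$ in $Z$ has exactly one coordinate of rank $8$, say the $k$th. Then $z$ and $z'$ agree outside coordinate $k$, and by (Q3) their $k$th subscripts differ by $1$. So their subscript sums cannot both be even.

\vskip.05in
{\it Their union contains the support of $v$.} A tuple in the support, with coordinate $c_j$, covers the two tuples obtained by changing $c_j$ to $b_{j-1}$ or to $b_j$. One of these two lies in $Z$.

\vskip.05in
{\it On each of them, $v$ takes each value $+1,-1,0$ exactly $r$ times.} Let $z=(b_{i_1},\ldots,b_{i_r})$ lie in $Z$. By (Q2), there are three ways to raise its $k$th coordinate. Raising it to $c_{i_k}$ gives coefficient $+1$, raising it to $c_{i_k+1}$ gives $-1$, and the third way gives $0$.

\vskip.05in
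Split $C(z)=A^+_z\sqcup A^-_z\sqcup A^0_z$ according to the value of $v$, and let
$$
\B:=\bigcup_{z\in Z}\LS(A_z^+,A_z^-,A_z^0).
$$
Proposition~\ref{prop:latin} with $m=r$ gives (T1). Since the $C(z)$ are disjoint, it also shows that the excess is $(r+1)-1=r$ on their union and $0$ elsewhere. So $(Z,\B)$ is a trade. Extend by it to create rank $N$, and complete the result to an $r$-differential poset $P$ by Wagner's construction.

The vector $v$ satisfies the three hypotheses of Proposition~\ref{prop:torsion} with $m=r$, which proves (ii). Explicitly,
$$
U_{N-1}v=r\sum_{z\in Z}\bigl(A^+_z-A^-_z\bigr).
$$

For (i), let $F(q):=\sum_n|Q_n|q^n$. The series $(1-q)F(q)$ has nonnegative coefficients, and hence so does
$$
(1-q)^2F(q)^r=\bigl((1-q)F(q)\bigr)^2F(q)^{r-2},
$$
as in \cite[Proposition 4.4]{MR}. This gives $\Delta p_0\leq\cdots\leq\Delta p_{N-1}$. Next, \eqref{eq:trade-size} gives
$$
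\begin{aligned}
p_N&=p_{N-2}+rp_{N-1}+\frac{6^r}{2}\bigl((r^2+3)-1-3r^2\bigr)\\
&=p_{N-2}+rp_{N-1}-(r^2-1)6^r.
\end{aligned}
$$
Since $p_{N-2}\geq|Q_7|^r>12^r$, it follows that
$$
\Delta p_N-\Delta p_{N-1}=(r-2)p_{N-1}+2p_{N-2}-(r^2-1)6^r>(2^{r+1}-r^2)6^r>0.
$$
For $n\geq N$, Wagner's construction has $\Delta p_{n+1}=(r-1)p_n+p_{n-1}\geq p_n\geq\Delta p_n$. This proves (i).

Assertion (iii) follows from (i), (ii) and Proposition~\ref{prop:obstruction}. \qed

\begin{remark}
The integer predictions of Conjecture~\ref{conj:smith} also fail for $P$. By (i), exactly $p_{N-1}$ of the numbers $\sigma_{N,j}(0)$ are prime to a given prime $\ell$ dividing $r$. By \eqref{eq:small-rank}, the rank of $DU_N$ modulo $\ell$ is smaller than this. So these numbers are not the Smith entries of $DU_N$ over $\ZZ$.
\end{remark}

\section{Trades on powers of Young's lattice}
\label{sec:Young}

For special values of $r$ one can do without $Q$, and obtain more.

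\subsection{Large torsion}

\begin{theorem}
\label{thm:large}
Let $m\geq 4$ be even and let $r:=2m$. For every $k\geq 1$ and $n>3k$ there is an $r$-differential poset that agrees with $\Y^r$ through rank $n+1$, and in which $\coker(U_{n+2})$ contains $(\ZZ/m\ZZ)^k$.

Consequently every finite abelian group embeds in the cokernel of an up map of some differential poset.
\end{theorem}

\begin{proof}
Keep ranks $0$ through $n+1$ of $\Y^r$. For $j=1,\ldots,k$ consider the element
$$
y_j:=\bigl((3j),\ (n-3j),\ \varnothing,\ldots,\varnothing\bigr)
$$
of rank $n$, whose first two coordinates are one-row partitions. It has two lower covers, so $|C(y_j)|=r+2$. Each element of $C(y_j)$ has two or three lower covers, and its first coordinate has size $3j$ or $3j+1$. For $j\neq j'$, the first coordinates of elements of $C(y_j)$ and $C(y_{j'})$ thus differ in size by at least $2$. Such elements are distinct and have no common lower cover.

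Create rank $n+2$ using $Z=\{y_1,\ldots,y_k\}$, with all two-element subsets of each $C(y_j)$ as blocks. The excess on $C(y_j)$ is $(r+1)-1=r$, so this is a trade. Label $r+1=2m+1$ of the elements of $C(y_j)$ as $x_{j,i}$, with $i$ in $\ZZ/(2m+1)\ZZ$. In rank $n+2$ put
$$
v_j:=\sum_{i}\ \sum_{d=1}^m(-1)^d\,\{x_{j,i},\,x_{j,i+d}\}.
$$
Every pair of labelled elements of $C(y_j)$ occurs exactly once in this sum. Each $x_{j,i}$ lies in two pairs for each $d$. As $m$ is even, $v_j$ takes each of the values $+1$ and $-1$ exactly $m$ times on $C(x_{j,i})$. In particular $Dv_j=0$. By (D1) there are two or three further elements of $C(x_{j,i})$, and $v_j$ vanishes on them. Each $v_{j'}$ with $j'\neq j$ vanishes on all of $C(x_{j,i})$.

To create rank $n+3$, let $Z'$ be the set of all $x_{j,i}$. Split each $C(x_{j,i})$ according to the value of $v_j$, and take as blocks all of the resulting families $\LS(A^+,A^-,A^0)$. These are defined because $2\leq|A^0|\leq 3\leq m$. By Proposition~\ref{prop:latin}, (T1) holds, and the excess of an element is $m$ times its number of lower covers in $Z'$.

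By (D2), two distinct elements $x_{j,i}$ and $x_{j',i'}$ have a common upper cover only if $j=j'$. In that case their only common lower cover in the lattice $\Y^r$ is $y_j$, so their only common upper cover is the pair $\{x_{j,i},x_{j,i'}\}$. Hence every excess is at most $2m=r$, with equality on the supports of the $v_j$. We therefore have a trade, and Proposition~\ref{prop:torsion} applies to $v_1,\ldots,v_k$. Complete the poset by Wagner's construction.

For the last assertion, a finite abelian group embeds in $(\ZZ/m\ZZ)^k$ once $m$ is a multiple of its exponent and $k$ is large.
\end{proof}

\subsection{Early torsion}

The maps $U_0$ and $U_1$ always have free cokernel. Indeed, $U_0$ is a column of ones. Each of the $r$ elements of $P_1$ has $r+1$ upper covers and shares at most $r-1$ of them, so $U_1$ contains an $r\times r$ identity submatrix. Torsion can occur at the very next step.

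\begin{example}
Keep ranks $0,1,2$ of $\Y^8$, of sizes $1,8,44$. Identify rank $1$ with the vertices of the complete graph $K_8$. Then rank $2$ consists of the $28$ edges, together with two further elements above each vertex. Fix a perfect matching of $K_8$, and let $v$ be the sum of the $24$ edges outside it.

Let $Z$ be all of rank $1$. Each $C(z)$ consists of a set $S_z$ of six elements in the support of $v$, and three other elements $w_1,w_2,w_3$. Choose three disjoint perfect matchings $M_1,M_2,M_3$ of the complete graph with vertex set $S_z$. Take as blocks
\begin{enumerate}
\item[$\bullet$] the nine triples formed by $w_i$ and a pair from $M_i$,
\item[$\bullet$] the six remaining pairs in $S_z$, and
\item[$\bullet$] the triple $\{w_1,w_2,w_3\}$.
\end{enumerate}
These contain each pair in $C(z)$ once. Each element of $S_z$ lies in five of them, and each $w_i$ in four. Summing over $z$, the excess is $8$ on the support of $v$, is $6$ on the other four edges, and is $3$ on the remaining sixteen elements. So this is a trade. Every block has $v(B)\in\{0,2\}$, and Proposition~\ref{prop:torsion} shows that $\coker(U_2)$ has an element of order $2$.

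By \eqref{eq:trade-size} one has $p_3=216$, so $(\Delta p_0,\ldots,\Delta p_3)=(1,7,36,172)$. Proposition~\ref{prop:obstruction} shows that in any completion of this poset, the $216\times216$ matrix $DU_3+tI$ has no Smith form over $\ZZ[t]$.
\end{example}

\section{Remarks and questions}
\label{sec:remarks}

Shah \cite[Theorem 5.1]{Shah} proves Conjecture~\ref{conj:smith} for a product $P'\times P''$ of differential posets, provided that the rank sizes of $P''$ satisfy $\Delta p''_n\geq\Delta p''_{n-1}$ for $n\geq 2$, and that all down maps of at least one factor are surjective over $\ZZ$. Young's lattice has both properties \cite[\S 6.1]{MR}. So if $P$ is one of our counterexamples, then $P\times\Y$ satisfies Conjecture~\ref{conj:smith}. The conjectured property therefore does not pass from a product to its factors.

The torsion that we construct has order dividing $r$, and so our method says nothing about $r=1$.

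\begin{question}
Do Conjectures~\ref{conj:smith} and \ref{conj:free} hold for $1$-differential posets? More generally, can $\coker(U_n)$ have an element of prime order not dividing $r$?
\end{question}

We also leave Conjecture~\ref{conj:numerical} open. By Corollary~\ref{cor:equivalence}, any counterexample to it must have torsion in some $\coker(U_n)$. That corollary suggests one more question.

\begin{question}
If all up maps of a differential poset have free cokernel, must its Smith forms exist over $\ZZ[t]$, and not only over each $\Zl[t]$?
\end{question}

\section{Appendix: On lifting cyclic decompositions}
\label{sec:appendix}

The idea of lifting a cyclic decomposition along a surjective down map is Shah's, and the bound in part (i) below is also found in \cite[\S 4]{Shah}. Over a general principal ideal domain, the lifting argument there requires that bound to be strict. Over a local ring strictness is unnecessary, which is why the induction in Theorem~\ref{thm:local} needs no hypothesis on the rank sizes.

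Let $R:=\Zl$, and let $U:V\rightarrow W$ and $D:W\rightarrow V$ be linear maps between free $R$-modules of finite rank. Let $x$ act as $DU$ on $V$ and as $UD$ on $W$, so that $U$ and $D$ are $R[x]$-linear. Put $\delta:=\rank\,W-\rank\,V$.

\begin{proposition}
\label{prop:lifting}
Assume that $D$ is surjective, that $U$ is injective modulo $\ell$, and that
$$
V\cong\bigoplus_{j\geq1}R[x]/(f_j),
$$
where the $f_j$ are monic, $f_{j+1}$ divides $f_j$, and $f_j=1$ for large $j$. Then
\begin{enumerate}
\item[(i)] $\ell$ divides $f_j(0)$ only if $j\leq\delta$, and
\item[(ii)] $W\cong\bigoplus_{j\leq\delta}R[x]/(xf_j)\ \oplus\ \bigoplus_{j>\delta}R[x]/(f_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the divisibility assumption, the indices $j$ for which $\ell$ divides $f_j(0)$ are $1,\ldots,k$ for some $k\geq 0$. Let $d_j:=\deg f_j$, let $v_j$ generate the $j$th summand of $V$, and choose $w_j$ in $W$ with $Dw_j=v_j$. The module $K:=\ker D$ is free of rank $\delta$ over $R$ and is killed by $x$. It contains the elements $\kappa_j:=f_j(x)w_j$.

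For $j>k$ the number $f_j(0)$ is a unit. Replacing $w_j$ by $w_j-f_j(0)^{-1}\kappa_j$, we may assume that $\kappa_j=0$ for these $j$.

For $j\leq k$ write $f_j=f_j(0)+xg_j$, with $g_j$ monic of degree $d_j-1\geq 0$. Then
$$
\kappa_j=f_j(0)w_j+UD\,g_j(x)w_j\equiv U\bigl(g_j(x)v_j\bigr)\pmod{\ell W}.
$$
The vectors $g_j(x)v_j$ for $j\leq k$ are nonzero modulo $\ell$ and lie in different summands of $V$, so they are independent modulo $\ell$. By the hypothesis on $U$, the vectors $\kappa_1,\ldots,\kappa_k$ are independent in $W/\ell W$, and hence in $K/\ell K$. Thus $k\leq\delta$, which is (i).

Since $R$ is local, $\kappa_1,\ldots,\kappa_k$ extend to an $R$-basis of $K$, say by $e_{k+1},\ldots,e_\delta$. The elements $x^iw_j$ with $0\leq i<d_j$ are sent by $D$ to a basis of $V$. Together with this basis of $K$, they therefore form a basis of $W$. Group that basis as follows.
\begin{enumerate}
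\item[$\bullet$] For $j\leq k$, the elements $w_j,xw_j,\ldots,x^{d_j-1}w_j,\kappa_j$ span a submodule isomorphic to $R[x]/(xf_j)$.
\item[$\bullet$] For $j>k$, the elements $x^iw_j$ with $0\leq i<d_j$ span a submodule isomorphic to $R[x]/(f_j)$.
\item[$\bullet$] For $k<j\leq\delta$, the element $e_j$ spans a submodule isomorphic to $R[x]/(x)$.
\end{enumerate}
So $W$ is the direct sum of these submodules. For $k<j\leq\delta$ the polynomials $x$ and $f_j$ generate the unit ideal of $R[x]$, and the Chinese remainder theorem gives $R[x]/(x)\oplus R[x]/(f_j)\cong R[x]/(xf_j)$. This proves (ii).
\end{proof}

\end{document}
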